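\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\Ud}{\U^{\perp_d}}
\newcommand{\dU}{{}^{\perp_d}\U}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}

\newtheorem{thmu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Cluster tilting in derived categories of gentle algebras]{Higher cluster tilting in the derived category of a gentle algebra}
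\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $d$-cluster tilting subcategories of the bounded derived category of a gentle algebra $\Lambda$ for every $d\geq 2$, without assuming that they are closed under $[d]$. We first show that their existence forces $\Lambda$ to have finite global dimension. We then put them in bijection with certain $(d+1)$-angulations of a marked surface. Finally, we determine exactly when they exist. Apart from one family excluded by parity, this happens if and only if $n\leq dm$ for every pair $(m,n)$ in the Avella-Alaminos--Geiss invariant of $\Lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Higher homological algebra takes place inside $d$-cluster tilting subcategories, and deciding which categories have such subcategories is one of its basic problems. For derived categories, the standard source of examples is a theorem of Iyama \cite[Theorem 1.23]{Iyama}. Write $\nu$ for the derived Nakayama functor and $\nu_d=\nu[-d]$. If $\Lambda$ has global dimension at most $d$ and is $\tau_d$-finite, then $\add\{\nu_d^k\Lambda\mid k\in\Z\}$ is $d$-cluster tilting in $\D^b(\Lambda)$.

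Haugland, Jacobsen and Schroll \cite{HJS} studied the problem for gentle algebras by means of the geometric model of \cite{OPS}. Their main theorem says that a $d$-cluster tilting subcategory of $\D^b(\Lambda)$ which is \emph{closed under $[d]$} can exist for $d\geq2$ only if $\Lambda$ is derived equivalent to an algebra of Dynkin type $A$. The closure assumption is a strong one. For instance, Iyama's theorem applies to every algebra of global dimension less than $d$.

In this paper we remove the assumption and solve the problem for all gentle algebras and all $d\geq 2$. Recall that a gentle algebra is encoded by a graph $\Gamma$ which dissects a marked surface $S$ into polygons. For a boundary component $B$ of $S$, let $m_B$ be the number of marked points on $B$, and let $n_B$ be the number of arrows in the polygons meeting $B$. The pairs $(m_B,n_B)$ form the derived invariant of Avella-Alaminos and Geiss \cite{AG}, and can be read off from the quiver with relations.

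\begin{thmu}[see Theorem \ref{thm:existence}]\label{thm:1}
Let $\Lambda$ be a gentle algebra and $d\geq2$. Then $\D^b(\Lambda)$ has a $d$-cluster tilting subcategory if and only if
\begin{enumerate}
\item $n_B\leq d\,m_B$ for every boundary component $B$, and
\item we are not in the following situation: $S$ has a single boundary component $B$, we have $n_B=d\,m_B$, the integer $d$ is odd, and $\Gamma$ is bipartite.
\end{enumerate}
\end{thmu}

Condition (1) implies that $\Lambda$ has finite global dimension. For such algebras, by the computation of Chang, Elagin and Schroll \cite{CES}, it says that the upper Serre dimension is at most $d$. The situation in (2) does occur, see Example \ref{ex:exception}.

We deduce Theorem \ref{thm:1} from a description of all the subcategories in question. Assuming (1), let $\Sigma$ be the surface $S$ with a new set of vertices, of which $dm_B-n_B$ lie on $B$. When this number is zero, $B$ is contracted to an interior vertex.

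\begin{thmu}[see Theorem \ref{thm:classification} and Corollary \ref{cor:orbits}]\label{thm:2}
Let $\Lambda=KQ/I$ be a gentle algebra satisfying (1) for which $S$ is not a disk. The $d$-cluster tilting subcategories of $\D^b(\Lambda)$ are in bijection with the admissible $(d+1)$-angulations of Definition \ref{def:angulation}. Each of these consists of a $(d+1)$-angulation of $\Sigma$ subject to a congruence modulo $d-1$, together with a $(d+1)$-angulation of an $\infty$-gon with a fountain for each interior vertex.

If all the inequalities in (1) are strict, every such subcategory has exactly $|Q_0|$ orbits of indecomposable objects under $\nu_d$. Otherwise it has infinitely many.
\end{thmu}

The main theorem of \cite{HJS} follows, with $[d]$ replaced by an arbitrary non-zero shift (Corollary \ref{cor:shift}). We also find that every gentle algebra of global dimension at most $d$ has a $d$-cluster tilting subcategory in its derived category, whether or not it is $\tau_d$-finite (Corollary \ref{cor:gldim}).

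Theorem \ref{thm:2} has several predecessors in cluster theory. The case of the disk, which we leave out, is the polygon model of Baur and Marsh \cite{BaM}, and hereditary algebras of type $\widetilde A$ were treated by Torkildsen \cite{Tor}. For $d=2$, triangulations of unpunctured surfaces describe the cluster tilting objects in the cluster categories studied by Br\"ustle and Zhang \cite{BZ}. The link between fountains and functorial finiteness is due to Holm and J{\o}rgensen \cite{HJ1,HJ2}. Our use of a cyclically ordered set is in the spirit of Igusa and Todorov \cite{IT}.

Section \ref{sec:background} collects preliminaries and lifts the geometric model to the universal cover. Section \ref{sec:infinite} excludes infinite global dimension. The classification is proved in Section \ref{sec:classification} and the existence criterion in Section \ref{sec:existence}.

\subsection{Conventions and notation}
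We fix $d\geq2$ and put $e=d-1$. Algebras are connected and finite dimensional, and the base field $K$ is algebraically closed. Paths are composed from left to right. Subcategories are full and closed under isomorphisms, finite direct sums and summands. We write $\Hom^*(X,Y)=\bigoplus_{i\in\Z}\Hom(X,Y[i])$.

\section{Background and preliminaries}\label{sec:background}

\subsection{\texorpdfstring{$d$}{d}-cluster tilting subcategories}
For a subcategory $\U\subseteq\D^b(\Lambda)$, put
\begin{align*}
\Ud&=\{X\mid \Hom(\U,X[i])=0\text{ for }1\leq i\leq e\},\\
\dU&=\{X\mid \Hom(X,\U[i])=0\text{ for }1\leq i\leq e\}.
\end{align*}
It is \emph{$d$-cluster tilting} if it is functorially finite and $\U=\Ud=\dU$. In that case, if $\Lambda$ has finite global dimension, Serre duality gives $\nu_d\U=\U$ \cite[Proposition 3.4]{IY}. The next lemma is standard, compare \cite[Theorem 3.1]{IY}.

\begin{lemma}\label{lem:CT}
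Suppose that $\U$ is contravariantly finite and $\U=\Ud$.
\begin{enumerate}
\item We have $\D^b(\Lambda)=\U*\U[1]*\dots*\U[e]$, and $\U$ is $d$-cluster tilting.
\item If $W\in\U$ and $f\colon C\to W[d]$ is non-zero, then $fh\neq0$ for some $h\colon V\to C$ with $V\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $C_0=C$, form triangles $C_{j+1}\to V_j\to C_j\to C_{j+1}[1]$ on right $\U$-approximations. By induction, $\Hom(\U,C_j[i])=0$ for $1\leq i\leq j\leq e$. Hence $C_e\in\U$, which gives the decomposition. In particular there is a triangle $V_0\to C\to C'\to V_0[1]$ with $C'\in\U[1]*\dots*\U[e]$. Part (2) follows from $\Hom(C',W[d])=0$. If $C\in\dU$, then $C\to C'$ vanishes, so $C\in\U$. Finally, the equality $\D^b(\Lambda)=(\U[-e]*\dots*\U[-1])*\U$ provides left approximations.
\end{proof}

\subsection{The geometric model}
Let $\Lambda=KQ/I$ be gentle, with marked surface $(S,M)$ and dissection $\Gamma$ as in \cite{OPS} and \cite[Section 2.3]{HJS}. The graph $\Gamma$ has vertex set $M$ and is a deformation retract of $S$. Its edges correspond to the vertices of $Q$, and the angles between consecutive edges to the arrows. Thus $|Q_1|=2|Q_0|-|M|$ and $\chi(S)=|M|-|Q_0|$.

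Each polygon of $\Gamma$ either has exactly one boundary segment or encloses a boundary component without marked points, called a \emph{puncture}. We count punctures among the boundary components, so they have $m_B=0<n_B$. The global dimension of $\Lambda$ is finite if and only if there are no punctures, and it is then the largest number of arrows in a polygon. The surface is a disk if and only if $\Lambda$ is derived equivalent to an algebra of Dynkin type $A$.

We put $p_B=dm_B-n_B$. As $\sum m_B=|M|$ and $\sum n_B=|Q_1|$, we have
\begin{equation}\label{eq:sum}
\sum_B p_B=e|M|+2\chi(S).
\end{equation}

We use the following results from \cite[Sections 2, 3, 5 and 6]{OPS}, which build on \cite{BM,ALP,AG}.
\begin{enumerate}[label=(G\arabic*)]
\item An indecomposable object of $\D^b(\Lambda)$ is a string object or a band object. String objects are in bijection with graded arcs between marked points or punctures, and band objects are supported on graded closed curves. The non-perfect indecomposables are the arcs with an end at a puncture.
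\item The oriented graded intersections of two graded arcs give a basis of the morphism space between their string objects.
\item Band objects lie in homogeneous tubes. If $X$ is a string object and $Y$ is at the mouth of such a tube, then $\Hom^*(X,Y)\neq0$ if and only if the two curves meet when in minimal position.
\item On an arc between marked points, $\tau=\nu[-1]$ acts by sliding both ends to the neighbouring marked points. If $E$ is given by an arc homotopic to a boundary segment of $B$, then $\nu^{m_B}E\cong E[n_B]$.
\end{enumerate}
All indecomposables in a homogeneous tube generate the same thick subcategory, so the criterion in (G3) holds for every band object $Y$. Moreover, $\tau Y\cong Y$ gives $\Hom(Y,Y[1])\neq0$. Hence \emph{a $d$-cluster tilting subcategory contains no band objects}.

\subsection{The universal cover}
Let $\tS$ be the universal cover of $S$, with deck group $G=\pi_1(S)=\pi_1(Q)$. Let $\tM$ be the set of lifts of marked points and punctures, where a lift of a puncture is regarded as one point. This set is cyclically ordered. A \emph{cut} is a linear order inducing the cyclic order. An arc in $\tS$ is determined by its two endpoints.

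Let $\widetilde\Lambda$ be the corresponding cover of $\Lambda$, whose quiver is a tree. We identify graded arcs in $\tS$ with their string complexes in $\D^b(\operatorname{mod}\widetilde\Lambda)$. The push-down functor $F$ induces a bijection from $G$-orbits of graded arcs to string objects. It also induces isomorphisms
\begin{equation}\label{eq:cover}
\Hom(FX,FY)\cong\bigoplus_{g\in G}\Hom(gX,Y)
\end{equation}
which are compatible with composition, see \cite{BL}.

\begin{lemma}\label{lem:hom}
Fix a cut. The arcs with endpoints $x<y$ have gradings, denoted by $[x,y]$, such that $\Hom([x,y],[x',y'][t])$ is one-dimensional if
\begin{equation}\label{eq:hom}
t=0\ \text{ and }\ x\leq x'<y\leq y',\qquad\text{or}\qquad t=1\ \text{ and }\ x'<x\leq y'<y,
\end{equation}
and is zero otherwise. If $X,Y,Z$ are graded arcs between marked points of $\tS$ and $\Hom(X,Z)\neq0$, then a composite of non-zero morphisms $X\to Y\to Z$ is non-zero.
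\end{lemma}

\begin{proof}
We first check that (G2) holds in $\tS$. Given $X$ and $Y$, there are only finitely many $g\neq1$ for which there is a non-zero morphism or an oriented graded intersection from $gX$ to $Y$. The free group $G$ has a normal subgroup $H$ of finite index avoiding these elements. Now apply (G2) and \eqref{eq:cover} to the gentle algebra $\widetilde\Lambda/H$, whose surface is $\tS/H$.

Gradings of curves are gradings with respect to a line field on $S$, see \cite{HKK,LP,APS}. Draw $\tS$ as the upper half plane, with $\tM$ on the real axis in the order of the cut and with semicircles as arcs. As $\tS$ is contractible, we may take the lifted line field to be horizontal. Grade each semicircle so that its phase decreases from $1/2$ at the left end to $-1/2$ at the right end. If $x<x'<y<y'$, the phase of $[x',y']$ at the crossing exceeds that of $[x,y]$ by a number in $(0,1)$. The crossing thus has degree $0$ from $[x,y]$ to $[x',y']$ and degree $1$ in the other direction. A common endpoint contributes in one direction only. With the direction of the cyclic order chosen accordingly, these contributions are the cases of equality in \eqref{eq:hom}.

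For the last claim, note that $X,Y,Z$ are perfect complexes over the gentle algebra of a finite subtree. This algebra is derived equivalent to the path algebra of a linearly oriented quiver of type $A$. After applying a power of its AR-translation, we may assume that $X$ is the projective module at a vertex $i$. Then $Y$ and $Z$ are interval modules whose supports contain $i$, and a non-zero map between them is non-zero at $i$.
\end{proof}

We call $(x,s)$ and $(y,s-1)$ the \emph{ends} of $[x,y][s]$, and we call the elements of $\tM\times\Z$ \emph{graded points}. By \eqref{eq:hom}, two graded arcs with a common endpoint have the same end there if and only if there is a non-zero morphism between them in some direction. Graded points therefore have a meaning independent of the cut, and $G$ acts on them compatibly with the shift $(x,a)[1]=(x,a+1)$.

\begin{remark}\label{rem:lift}
Let $\U$ be a subcategory without band objects, and let $\tU$ be the set of graded arcs $V$ in $\tS$ with $FV\in\U$. Decompose morphisms according to \eqref{eq:cover}. We see that $FC$ has a right $\U$-approximation if and only if there is a morphism $V_1\oplus\dots\oplus V_r\to C$ with $V_i\in\tU$ through which all morphisms from $\tU$ to $C$ factor. The dual statement holds for left approximations. In the same way, Lemma \ref{lem:CT}(2) holds for graded arcs $C$ and $W\in\tU$, with some $V\in\tU$.
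\end{remark}

\section{Gentle algebras of infinite global dimension}\label{sec:infinite}

In infinite global dimension $\D^b(\Lambda)$ has no Serre functor. The following lemma replaces closure under $\nu_d^{-1}$. It moves both endpoints of an arc forward by an arbitrarily small amount, while raising the shift by $e$.

\begin{lemma}\label{lem:push}
Let $\U$ be $d$-cluster tilting and $[u,w][s]\in\tU$. Given $x,y\in\tM$ with $u<x\leq w<y$, there is an arc $[u',w'][s+e]\in\tU$ with $u<u'\leq x$ and $w<w'\leq y$.
\end{lemma}

\begin{proof}
Replacing $\U$ by a shift, assume $s=0$. By \eqref{eq:hom} there is a non-zero morphism $[x,y][e]\to[u,w][e+1]$. By Lemma \ref{lem:CT}(2) and Remark \ref{rem:lift}, some $[u',w'][t]\in\tU$ has non-zero morphisms to both objects. The first forces $t\in\{e-1,e\}$ and the second $t\in\{e,e+1\}$. So $t=e$, and \eqref{eq:hom} gives $u'\leq x<w'\leq y$ and $u<u'\leq w<w'$.
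\end{proof}

\begin{theorem}\label{thm:finite}
If $\Lambda$ is gentle and $\D^b(\Lambda)$ has a $d$-cluster tilting subcategory $\U$, then $\Lambda$ has finite global dimension.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{lem:CT}(1), $\U$ contains a non-perfect object. So some $W\in\tU$ ends at a lift $q$ of a puncture. Choose the cut in which $q$ is the least element, and shift $\U$ so that $W=[q,w]$.

The stabilizer of $q$ has a generator $g$ with $gy>y$ for all $y\neq q$. Define $n\in\Z$ by $g(q,0)=(q,-n)$. Then $g^jW=[q,g^jw][-jn]$, and so $\Hom(W,g^jW[jn])\neq0$ for all $j\geq0$. The spaces $\Hom(FW,FW[i])$ are finite dimensional and vanish for $i\ll0$. Hence $n>0$.

Put $N=\lceil n/e\rceil$. Starting from $W$, apply Lemma \ref{lem:push} $N$ times, with $x=g^{k-N-1}w$ and $y=g^kw$ in the $k$-th step. We obtain $V=[u',w'][Ne]\in\tU$ with $q<u'\leq g^{-1}w<w'$. The set $\tU$ also contains $g^{-1}W=[q,g^{-1}w][n]$, and \eqref{eq:hom} gives
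\[
\Hom(V,g^{-1}W[Ne+1-n])\neq0 .
\]
This is a contradiction, since $1\leq Ne+1-n\leq e$.
\end{proof}

\section{\texorpdfstring{$d$}{d}-cluster tilting subcategories of the derived category}\label{sec:classification}

In Sections \ref{sec:diagonals} and \ref{sec:bijection} we assume that $S$ has no punctures and is not a disk.

\subsection{Diagonals}\label{sec:diagonals}
We call the boundary components of $\tS$ \emph{lines}, and write $p_\ell=p_B$ if the line $\ell$ lies over $B$. Unless we say otherwise, we use a cut in which every line is an interval. We number the marked points of each line by $\Z$ in increasing order. By (G4),
\[
\nu_d\bigl([x,y][s]\bigr)=[x-1,y-1][s-e].
\]
So $\nu_d$ acts on graded points by $(x,a)\mapsto(x-1,a-e)$.

Let $\cZ$ be the set of $\nu_d$-orbits of graded points. The map $(x,a)\mapsto ex-a$ identifies the set $\cZ_\ell$ of orbits on a line $\ell$ with $\Z$. We order $\cZ=\bigsqcup_\ell\cZ_\ell$ first by lines and then by integers. The induced cyclic order does not depend on the cut. The group $G$ acts on $\cZ$, preserving this cyclic order and commuting with $z\mapsto z+1$.

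The ends of $[x,y][s]$ give the pair $\{ex-s,\ ey-s+1\}$ in $\cZ$, which we call its \emph{diagonal}. Call a pair $z<z'$ \emph{admissible} if $z'-z\equiv1\pmod e$. The diagonals are exactly the admissible pairs other than the \emph{boundary segments} $\{z,z+1\}$ within one line, and two graded arcs have the same diagonal if and only if they lie in the same $\nu_d$-orbit. A diagonal is \emph{peripheral} if both its ends lie on the same line.

For distinct $u,v\in\cZ$, define $\lambda(u,v)\in\Z/e$ to be $v-u$ if $u<v$, and $v-u+2$ if $u>v$. Then $\{u,v\}$ is admissible if and only if $\lambda(u,v)=1$, and
\begin{equation}\label{eq:cocycle}
\lambda(u,v)+\lambda(v,w)=\lambda(u,w)\qquad\text{if $u,v,w$ are in cyclic order.}
\end{equation}
The function $\lambda$ is determined by admissibility and the operation $z\mapsto z+1$. It is therefore $G$-invariant and independent of the cut.

Two pairs $z<z'$ and $u<u'$ \emph{cross} if $z<u<z'<u'$ or $u<z<u'<z'$.

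\begin{lemma}\label{lem:cross}
The diagonals of two graded arcs $X$ and $Y$ in $\tS$ cross if and only if $\Hom(X,\nu_d^kY[i])\neq0$ for some $k\in\Z$ and $1\leq i\leq e$.
\end{lemma}

\begin{proof}
After shifting both arcs, assume $X=[x,y]$. Its diagonal has ends $z=ex$ and $z'=ey+1$. Let $u<u'$ be the ends of the diagonal of $Y$. For each $t\in\Z$ there is exactly one pair $(k,i)$ with $1\leq i\leq e$ such that $\nu_d^kY[i]$ has the form $[x',y'][t]$. We then have $u=ex'+i-t$ and $u'=ey'+i-t+1$. Using $1\leq i\leq e$ and comparing the inequalities one at a time, we find
\begin{align*}
x\leq x'<y\leq y'&\iff z<u<z'<u'&&\text{if }t=0,\\
x'<x\leq y'<y&\iff u<z<u'<z'&&\text{if }t=1.
\end{align*}
The claim follows from \eqref{eq:hom}.
\end{proof}

Let $g_\ell$ be the generator of the stabilizer of $\ell$ which moves the marked points of $\ell$ forward. The next lemma shows how the numbers $p_B$ enter.

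\begin{lemma}\label{lem:deck}
Let $\ell$ be a line, and choose the cut in which it comes first.
\begin{enumerate}
\item We have $g_\ell z=z+p_\ell$ for $z\in\cZ_\ell$.
\item Suppose $p_\ell\leq0$ and $t\in\cZ\setminus\cZ_\ell$. Then $g_\ell t<t$, and the $g_\ell$-orbit of $t$ is unbounded in both directions in $\cZ\setminus\cZ_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ lie over $B$, write $(m,n)=(m_B,n_B)$, and let $E=[x,x+1]$ on $\ell$. By (G4), the graded arcs $g_\ell E$ and $\tau^{-m}E[n-m]$ have the same underlying arc and the same image under $F$. So they are equal. Thus $g_\ell(x,a)=(x+m,a+n-m)$, and $ex-a$ increases by $em-n+m=p_\ell$.

If $S$ is not an annulus, then $g_\ell$ is a hyperbolic transformation with axis $\ell$. Its positive powers move every other line monotonically towards the forward end of $\ell$, and its negative powers towards the other end. This gives (2). If $S$ is an annulus, there is just one other line $\ell'$, and $g_\ell=g_{\ell'}^{-1}$. Here $p_{\ell'}>0$ by \eqref{eq:sum}, so (2) follows from (1).
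\end{proof}

Suppose that $p_B\geq0$ for all $B$. Let $\Sigma$ be obtained from $S$ by forgetting $M$, placing $p_B$ vertices on each $B$ with $p_B>0$, and contracting each $B$ with $p_B=0$ to an interior vertex.

If $p_\ell=0$, then $g_\ell$ acts trivially on $\cZ_\ell$. We can thus choose, $G$-equivariantly, a \emph{base point} $z_\ell\in\cZ_\ell$ on each such line. Let $\cZ^\circ$ consist of the base points and of all points on lines with $p_\ell>0$. By Lemma \ref{lem:deck}(1), we may identify $\cZ^\circ$, as a cyclically ordered $G$-set, with the set of lifts of vertices of $\Sigma$. Then $G$-orbits of pairs in $\cZ^\circ$ are homotopy classes of arcs in $\Sigma$. A $G$-invariant set of pairs is non-crossing if and only if the corresponding arcs can be drawn simple and with disjoint interiors. We call an arc in $\Sigma$ \emph{admissible} if its lifts are.

\begin{definition}\label{def:angulation}
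Suppose that $p_B\geq 0$ for all $B$. An \emph{admissible $(d+1)$-angulation} is a $G$-invariant set $\A$ of pairwise non-crossing diagonals such that the following hold for some choice of base points.
\begin{enumerate}[label=(A\arabic*)]
\item Each base point $z_\ell$ is a \emph{fountain}: on either side of $z_\ell$ there are infinitely many $u\in\cZ_\ell$ with $\{z_\ell,u\}\in\A$. The finite polygon cut off by each such diagonal is divided by $\A$ into $(d+1)$-gons.
\item The set $\A^\circ$ of diagonals in $\A$ with both ends in $\cZ^\circ$ projects to a finite set of arcs which cut $\Sigma$ into $(d+1)$-gons.
\end{enumerate}
\end{definition}

Because of the fountains, a diagonal in $\A\setminus\A^\circ$ lies in one of the polygons in (A1). In particular, it is peripheral.

\subsection{The classification}\label{sec:bijection}
For a $G$-invariant set $\A$ of diagonals, put
\[
\U_\A=\add\{FX\mid\text{the diagonal of $X$ lies in }\A\}.
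\]
Call $\A$ \emph{saturated} if it consists of exactly those diagonals which cross no element of $\A$. A $d$-cluster tilting subcategory contains no band objects and is stable under $\nu_d$. It therefore equals $\U_\A$ for a unique $\A$, and this set is saturated by \eqref{eq:cover} and Lemma \ref{lem:cross}.

\begin{lemma}\label{lem:outgoing}
If $\U_\A$ is $d$-cluster tilting, then every line $\ell$ contains an end of a non-peripheral diagonal in $\A$.
\end{lemma}

\begin{proof}
Consider the arcs $D_r=[0,r]$ on $\ell$ for $r\geq1$. By \eqref{eq:cover} and \eqref{eq:hom}, the dimension of $\Hom^*(FX,FD_r)$ is the number of $G$-translates of $X$ with exactly one endpoint among the points $1,\dots,r$ of $\ell$. This number is bounded in $r$ if $X$ is peripheral or if no translate of $X$ ends on $\ell$. It is unbounded for all other $X$, and such $X$ exist because there are at least two lines. The objects $Y$ for which $\dim\Hom^*(Y,FD_r)$ is bounded thus form a proper thick subcategory. By Lemma \ref{lem:CT}(1), it does not contain $\U_\A$.
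\end{proof}

\begin{proposition}\label{prop:necessary}
If $\U_\A$ is $d$-cluster tilting, then $p_B\geq0$ for all $B$ and $\A$ is an admissible $(d+1)$-angulation.
\end{proposition}

\begin{proof}
Put $\U=\U_\A$. Let $\ell$ be a line with $p_\ell\leq0$, choose the cut in which it comes first, and write $g=g_\ell$. By Lemma \ref{lem:outgoing} there is $\{z,t\}\in\A$ with $z\in\cZ_\ell$ and $t\notin\cZ_\ell$. If $p_\ell<0$, then $gz<z<gt<t$ by Lemma \ref{lem:deck}, so this diagonal crosses its translate. Hence $p_\ell=0$, and $\A$ contains $\{z,g^jt\}$ for all $j\in\Z$. By Lemma \ref{lem:deck}(2), every non-peripheral diagonal with an end in $\cZ_\ell\setminus\{z\}$ crosses one of these. So $z$ is unique, and we take it as the base point $z_\ell$. Uniqueness makes this choice $G$-equivariant.

We show that $z$ is a fountain. Fix a graded point $(x,s)$ representing $z$, and let $X_j=[x,y_j][s]\in\tU$ have diagonal $\{z,g^jt\}$. Take $y>x$ on $\ell$ and put $C=[x,y][s]$. Then $\Hom(C,X_j)\neq0$ for all $j$. Since $FC$ has a left $\U$-approximation, Remark \ref{rem:lift} gives a single $V\in\tU$ such that $\Hom(C,V)\neq0$ and $\Hom(V,X_j)\neq0$ for infinitely many $j>0$. By \eqref{eq:hom}, we have $V=[x,v][s]$ with $y\leq v\leq y_j$ for these $j$. Lemma \ref{lem:deck}(2) forces $v$ to lie on $\ell$. As $y$ was arbitrary, $\A$ contains $\{z,u\}$ for arbitrarily large $u\in\cZ_\ell$. The other side is dual. One puts $\ell$ last and uses right approximations of the arcs $[y,x][s+1]$ with $y<x$ on $\ell$.

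It remains to determine the complementary regions. The set $\A^\circ$ projects to disjoint, pairwise non-homotopic simple arcs in $\Sigma$. They are finite in number, and they reach every interior vertex. Let $R$ be a lift of a region of $\Sigma$ cut along these arcs, or a region into which $\A$ divides a polygon as in (A1). All sides of $R$ are admissible.

If $R$ is a finite polygon with $k\geq3$ sides, then $k\equiv2\pmod e$ by \eqref{eq:cocycle}, so $k\geq d+1$. Otherwise $R$ covers a region which is not a disk, and its boundary contains an infinite path of sides. So if $R$ is not a $(d+1)$-gon, it has $d$ consecutive sides whose outer vertices $u,v$ are distinct and do not span a side. Now \eqref{eq:cocycle} gives $\lambda(u,v)=d=1$ in $\Z/e$. Then $\{u,v\}$ is a diagonal outside $\A$ which crosses no element of $\A$. This is impossible, as $\A$ is saturated.
\end{proof}

\begin{proposition}\label{prop:sufficient}
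If $\A$ is an admissible $(d+1)$-angulation, then $\U=\U_\A$ is $d$-cluster tilting.
\end{proposition}

\begin{proof}
We verify the assumptions of Lemma \ref{lem:CT}.

\emph{Step 1: $\U=\Ud$.} Consider a diagonal which crosses no element of $\A$. If it has an end outside $\cZ^\circ$, it lies in a polygon cut off by a fountain diagonal. In every case it thus joins two vertices of one of the $(d+1)$-gons in (A1) or (A2). By \eqref{eq:cocycle}, vertices of such a polygon which are $j$ steps apart have $\lambda=j$, and $j\not\equiv1\pmod e$ for $2\leq j\leq e$. So the diagonal is a side, and $\A$ is saturated. By Lemma \ref{lem:cross}, $\U$ and $\Ud$ contain the same string objects.

Let $Y$ be a band object. As $\tau Y\cong Y$, we have
\begin{equation}\label{eq:band}
\Hom(\nu_d^kX,Y[i])\cong\Hom(X,Y[i+ke])
\end{equation}
for all $X$. By (A2), the closed curve of $Y$ has an essential intersection with an arc coming from $\A^\circ$. The arc of a corresponding object $X\in\U$ differs from this one only by sliding the ends along the boundary of $S$. So $\Hom^*(X,Y)\neq0$ by (G3), and $Y\notin\Ud$ by \eqref{eq:band}.

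\emph{Step 2: approximations of band objects.} Let $Y$ be a band object. Peripheral arcs can be made disjoint from its curve, and $\A$ has finitely many $G$-orbits of non-peripheral diagonals. Moreover, each $\Hom^*(X,Y)$ is finite dimensional. By (G3) and \eqref{eq:band}, only finitely many indecomposables of $\U$ have a non-zero morphism to $Y$. So $Y$ has a right $\U$-approximation.

\emph{Step 3: approximations of string objects.} Let $C$ be a graded arc in $\tS$, and let $\mathcal V$ be the set of $V\in\tU$ with $\Hom(V,C)\neq0$. By Lemma \ref{lem:cross}, the diagonal of each $V\in\mathcal V$ crosses the diagonal $\delta$ of $C[-1]$.

Call a base point \emph{relevant} if its line contains an end of $\delta$. Only finitely many elements of $\A$ cross $\delta$ without ending at a relevant base point. Indeed, those in $\A^\circ$ also cross the pair in $\cZ^\circ$ obtained by moving each end of $\delta$ outside $\cZ^\circ$ to the base point of its line, so they are finite in number. Each of the others is peripheral and passes over an end of $\delta$. It then lies in the finite polygon cut off by a fixed fountain diagonal passing over that end.

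By \eqref{eq:hom}, the shift of $V\in\mathcal V$ takes at most two values. It follows that, with finitely many exceptions, each $V\in\mathcal V$ has an end in a fixed finite set of graded points representing base points. Let $(v,a)$ be one of these, representing $z_\ell$. By Remark \ref{rem:lift}, it suffices to find one arc in $\tU$ through which all morphisms $V\to C$ factor, for $V\in\mathcal V$ with end $(v,a)$.

Use the cut in which $v$ is the least element, and order $\cZ\setminus\{z_\ell\}$ starting just after $z_\ell$. The arcs with end $(v,a)$ are the arcs $[v,v'][a]$, and they correspond to the diagonals $\{z_\ell,u\}$ in an order preserving way. If one of them lies in $\mathcal V$, then $C=[x,y][a]$ for some $x<y$ by \eqref{eq:hom}. Those in $\mathcal V$ are then the ones in $\tU$ with $x<v'\leq y$.

We claim that there is a largest such $v'$. It is enough to see that for each $t\neq z_\ell$, the set of $u\leq t$ with $\{z_\ell,u\}\in\A$ has a maximum if it is non-empty. If $t$ lies in the half of $\cZ_\ell$ following $z_\ell$, this set is finite. If $t\notin\cZ_\ell$, the claim follows from Lemma \ref{lem:deck}(2), since the non-peripheral diagonals of $\A$ at $z_\ell$ form a finite, non-empty set of $g_\ell$-orbits. If $t$ lies in the half of $\cZ_\ell$ preceding $z_\ell$, the fountain provides elements $u\leq t$ in this half, and one of them is largest.

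By Lemma \ref{lem:hom}, all the morphisms in question factor through the arc with the largest $v'$. Hence $\U$ is contravariantly finite.
\end{proof}

Propositions \ref{prop:necessary} and \ref{prop:sufficient}, together with Theorem \ref{thm:finite}, give the classification.

\begin{theorem}\label{thm:classification}
Let $\Lambda$ be a gentle algebra whose surface is not a disk. If $p_B<0$ for some boundary component $B$, then $\D^b(\Lambda)$ has no $d$-cluster tilting subcategory. Otherwise, $\A\mapsto\U_\A$ is a bijection from the admissible $(d+1)$-angulations to the $d$-cluster tilting subcategories of $\D^b(\Lambda)$. \qed
\end{theorem}

\subsection{First consequences}

\begin{corollary}\label{cor:orbits}
Let $\Lambda=KQ/I$ be a gentle algebra whose surface is not a disk, and let $\U\subseteq\D^b(\Lambda)$ be $d$-cluster tilting. If all $p_B$ are positive, the indecomposables of $\U$ form exactly $|Q_0|$ orbits under $\nu_d$. Otherwise they form infinitely many orbits, and $\D^b(\Lambda)$ has uncountably many $d$-cluster tilting subcategories.
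\end{corollary}

\begin{proof}
The $\nu_d$-orbits in $\U=\U_\A$ correspond to the $G$-orbits in $\A$. Suppose all $p_B$ are positive, and let the dissection of $\Sigma$ have $r$ arcs and $f$ polygons. Then $f-r=\chi(S)$ and $(d+1)f=2r+\sum p_B$. By \eqref{eq:sum} we get $f=|M|$ and $r=|Q_0|$.

If some $p_\ell$ is zero, the fountain diagonals at $z_\ell$ lie in distinct $G$-orbits. Moreover, we may keep $\A^\circ$ and change the diagonals in (A1). Take the diagonals $\{z_\ell,z_\ell\pm(1+2je)\}$ for $j\geq1$. They bound infinitely many $2d$-gons, each of which can be cut into two $(d+1)$-gons in $d$ ways.
\end{proof}

The case $s=d$ of the next result is the main theorem of \cite{HJS}.

\begin{corollary}\label{cor:shift}
Let $\Lambda$ be gentle. If $\D^b(\Lambda)$ has a $d$-cluster tilting subcategory $\U$ with $\U[s]\subseteq\U$ for some $s\neq0$, then $\Lambda$ is derived equivalent to an algebra of Dynkin type $A$.
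\end{corollary}

\begin{proof}
Otherwise $\U=\U_\A$, and $\A$ contains a non-peripheral diagonal $\{z,z'\}$ by Lemma \ref{lem:outgoing}. Then it also contains $\{z-s,z'-s\}$, and these two diagonals cross.
\end{proof}

\section{Existence of \texorpdfstring{$d$}{d}-cluster tilting subcategories}\label{sec:existence}

It remains to decide when $\Sigma$ can be cut into $(d+1)$-gons by admissible arcs. This depends on the winding numbers $w(c)$ of oriented simple closed curves $c$ with respect to the line field on $S$. Up to a global choice of sign, $w(c)$ is the total change of a grading along $c$. We use three standard facts, see \cite[Section 1]{LP} and \cite{APS}.
\begin{enumerate}[label=(W\arabic*)]
\item The parity of $w(c)$ is that of the length of a closed walk in $\Gamma$ homotopic to $c$. It defines a homomorphism $H_1(S)\to\Z/2$, which vanishes if and only if $\Gamma$ is bipartite.
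\item If $a$ and $b$ meet transversally in one point, the Dehn twists of $b$ along $a$ have the winding numbers $w(b)+jw(a)$ for $j\in\Z$.
\item The boundary curves of an embedded pair of pants, with the boundary orientation, have winding numbers adding up to $\pm2$.
\end{enumerate}

The following argument is familiar from the classification of line fields in \cite{LP}.

\begin{lemma}\label{lem:winding}
Let $R\subseteq S$ be a connected subsurface of genus at least $2$, and let $b$ be a non-separating simple closed curve in $R$. There is an integer $w_0$, which is odd if $w(b)$ is odd, such that each element of $w_0+2\Z$ is the winding number of a non-separating simple closed curve in $R$.
\end{lemma}

\begin{proof}
Choose disjoint one-holed tori $T_1\supseteq b$ and $T_2$ in $R$. Run the Euclidean algorithm using (W2), starting in $T_1$ from a pair of curves containing $b$. We obtain curves $a_i,b_i\subseteq T_i$ meeting once with $w(a_i)=0$, where $w_0=w(b_1)$ divides $w(b)$. Let $c$ be the band sum of $a_1$ and $a_2$ along an arc avoiding $b_1$. Then $c$ meets $b_1$ once, and $w(c)=\pm2$ by (W3). Now twist $b_1$ along $c$.
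\end{proof}

For the next lemma, assume that $S$ is not a disk, that all $p_B$ are non-negative, and that base points have been chosen. Let $R$ be a connected surface obtained by cutting $\Sigma$ along finitely many disjoint admissible arcs, possibly none. We say that $R$ has \emph{perimeter} $P\geq1$ if it has no interior vertex and a single boundary component, with $P$ sides. We say that it has perimeter $0$ if $R=\Sigma$ is closed and has a single vertex.

\begin{lemma}\label{lem:loop}
Let $R$ have perimeter $P$. If $R$ contains a non-separating simple closed curve $c$ with $w(c)\equiv k+1\pmod e$ for some $0\leq k\leq P$, then $R$ contains an admissible non-separating simple arc. For $P=0$, the converse also holds.
\end{lemma}

\begin{proof}
Given an oriented non-separating simple closed curve $c$, join a vertex of $R$ to $c$ by a simple path. This gives a simple loop $\gamma$ at the vertex. Let $u\in\cZ^\circ$ be a lift of the vertex, and let $h\in G$ be the class of $\gamma$. The two ends of $\gamma$ at $u$ belong to the lifts $\{u,hu\}$ and $\{u,h^{-1}u\}$. The three points $u,hu,h^{-1}u$ lie on distinct lines, as $c$ is not parallel to the boundary of $S$. The path may approach $c$ from either side, and we choose the side for which these points are in cyclic order. We claim that
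\begin{equation}\label{eq:winding}
\lambda(u,hu)\equiv w(c)\pmod e.
\end{equation}

Let $x$ be a marked point on the line of $u$, and let $X$ be a graded arc from $x$ to $hx$. Write its ends as $\xi$ and $h\xi[-r]$. The common endpoint $x$ gives a non-zero morphism $X\to h^{-1}X[r]$. So $X$ projects to a loop whose corner has degree $r$. The grading changes by $r$ along this loop and by $-1$ when we round off the corner to obtain $c$. With a suitable choice of the global sign of $w$, we thus have $w(c)=1-r$. On the other hand, if $\xi$ represents $z\in\cZ$, then $X$ has diagonal $\{z,hz+r\}$. Hence $\lambda(z,hz)=1-r$. Finally, $\lambda(u,hu)=\lambda(z,hz)$, since $u$ and $z$ lie on the same line. This proves \eqref{eq:winding}.

Now slide the initial end of $\gamma$ forward along the boundary of $R$ by $k$ sides. By our choice of cyclic order, it moves away from the other end. So the arc stays simple and non-separating for $k\leq P$. All sides of $R$ are admissible, so the new arc has $\lambda=w(c)-k=1$ by \eqref{eq:cocycle}.

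If $P=0$, then every non-separating simple arc, suitably oriented, is a loop $\gamma$ as above. So the converse follows from \eqref{eq:winding}.
\end{proof}

We call the pair $(\Lambda,d)$ \emph{exceptional} if $S$ has a single boundary component $B$, we have $p_B=0$, the integer $d$ is odd, and $\Gamma$ is bipartite.

\begin{theorem}\label{thm:existence}
Let $\Lambda$ be a gentle algebra and $d\geq2$. Then $\D^b(\Lambda)$ has a $d$-cluster tilting subcategory if and only if $n_B\leq dm_B$ for all boundary components $B$ and $(\Lambda,d)$ is not exceptional.
\end{theorem}

\begin{proof}
If $S$ is a disk, then $p_B>0$ by \eqref{eq:sum}. Moreover, $\Lambda$ is derived equivalent to a hereditary algebra, so a $d$-cluster tilting subcategory exists by \cite[Theorem 1.23]{Iyama}.

Assume that $S$ is not a disk. By Theorem \ref{thm:classification}, we may also assume that all $p_B$ are non-negative. Condition (A1) can always be met by the diagonals $\{z_\ell,z_\ell\pm(1+je)\}$ with $j\geq1$. So we must show that, for some choice of base points, admissible arcs cut $\Sigma$ into $(d+1)$-gons if and only if $(\Lambda,d)$ is not exceptional.

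In the exceptional case, $\Sigma$ is a closed surface of positive genus with one vertex. Any dissection of $\Sigma$ into polygons contains a non-separating arc. But $e$ is even, and all winding numbers are even by (W1). By Lemma \ref{lem:loop}, no such arc is admissible.

From now on, suppose that $(\Lambda,d)$ is not exceptional. We first treat the case $|M|=1$. There is one boundary component $B$, and $p_B=d-2|Q_0|+1$. The indecomposable projective modules are given by the edges of $\Gamma$, with grading zero at all ends. So the ends of their lifts form a single $G$-orbit of graded points. Let $z\in\cZ$ be represented by one of them, and take $z$ as base point if $p_B=0$. The diagonals of these lifts project to a copy of $\Gamma$ in $\Sigma$, based at the image of $z$. It cuts $\Sigma$ into one polygon with $2|Q_0|+p_B=d+1$ sides, as required.

Now let $|M|\geq2$. We cut $\Sigma$ in three steps.

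\emph{Step 1: joining the boundary components.} Start with one boundary component of $S$, and choose its base point arbitrarily if it needs one. As long as some component $B$ has not been reached, take a simple arc in the cut surface from a vertex already reached to a vertex of $B$. If $p_B>0$, we make the arc admissible by sliding its end along $B$, since each step changes $\lambda$ by one. If $p_B=0$, we make it admissible by the choice of the base points over $B$. Then we cut along it.

If $S$ has $b$ boundary components, the result is a surface $R$ of perimeter $P=\sum p_B+2(b-1)$. Denoting its genus by $\rho$, we get from \eqref{eq:sum} that
\begin{equation}\label{eq:perimeter}
P=e|M|+2-4\rho.
\end{equation}

\emph{Step 2: reducing the genus.} Suppose that $R$ satisfies \eqref{eq:perimeter} with $\rho\geq1$. We check that Lemma \ref{lem:loop} applies.
\begin{itemize}
\item If $\rho=1$, then $P\geq2e-2\geq e-1$, so any non-separating simple closed curve will do.
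\item If $\rho\geq2$ and $P\geq1$, then Lemma \ref{lem:winding} gives a curve with $w(c)\in\{1,2\}$.
\item If $\rho\geq2$ and $P=0$, we need $w(c)\equiv1\pmod e$. For odd $e$, every residue occurs in $w_0+2\Z$. For even $e$, the graph $\Gamma$ is not bipartite, because $(\Lambda,d)$ is not exceptional. The group $H_1(S)$ is generated by non-separating simple closed curves, so one of them has odd winding number by (W1). Lemma \ref{lem:winding} then gives a curve with $w(c)=1$.
\end{itemize}
Cut $R$ along the arc provided by Lemma \ref{lem:loop}. The new surface is connected and has two boundary components. Join them by a simple arc, make it admissible by sliding one end and using \eqref{eq:cocycle}, and cut again. The result has genus $\rho-1$ and perimeter $P+4$, so \eqref{eq:perimeter} still holds. We repeat this until $\rho=0$.

\emph{Step 3: dividing the polygon.} Now $R$ is a polygon with $e|M|+2$ admissible sides. Number its vertices $v_0,v_1,\dots$ consecutively. The arcs from $v_0$ to $v_{1+je}$ for $0<j<|M|$ are admissible by \eqref{eq:cocycle}, and they cut $R$ into $(d+1)$-gons.
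\end{proof}

\begin{corollary}\label{cor:gldim}
If a gentle algebra $\Lambda$ has global dimension at most $d$, then $\D^b(\Lambda)$ has a $d$-cluster tilting subcategory. In particular, such a subcategory exists for some $d\geq2$ if and only if $\Lambda$ has finite global dimension.
\end{corollary}

\begin{proof}
Each of the $m_B$ polygons meeting $B$ contains at most $d$ arrows, so $n_B\leq dm_B$. In the exceptional case, every polygon would contain exactly $d$ arrows. Neighbouring marked points would then be joined by a walk in $\Gamma$ of even length $d+1$. So all vertices of the bipartite graph $\Gamma$ would have the same colour, which is absurd. The last claim now follows from Theorem \ref{thm:finite}.
\end{proof}

We end with an example of each of the two possibilities in the borderline case $n_B=dm_B$.

\begin{example}
Let $\Lambda$ be given by arrows $a\colon1\to2$ and $b\colon2\to1$ with the relation $ab=0$. This is the Auslander algebra of $K[x]/(x^2)$. Its surface is an annulus, and the pairs $(m_B,n_B)$ are $(1,2)$ and $(1,0)$. For $d=2$, the surface $\Sigma$ is a digon with one interior vertex. So $\D^b(\Lambda)$ has uncountably many $2$-cluster tilting subcategories, each with infinitely many $\nu_2$-orbits of indecomposables. For every $d\geq3$ it has $d$-cluster tilting subcategories, each with two $\nu_d$-orbits.
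\end{example}

\begin{example}\label{ex:exception}
Consider the quiver
\[
1\rightrightarrows2\rightrightarrows3\rightarrow4\rightrightarrows5\rightrightarrows6
\]
with arrows $a_i\colon i\to i+1$ for $1\leq i\leq5$ and $b_i\colon i\to i+1$ for $i\in\{1,2,4,5\}$. Impose all relations of the form $a_ib_{i+1}=0$ and $b_ia_{i+1}=0$. The vertices of $\Gamma$ are the maximal paths $a_1\cdots a_5$, $b_1b_2$ and $b_4b_5$. Every edge joins the first of these to one of the other two, so $\Gamma$ is bipartite. The surface has genus $2$ and one boundary component, with $(m_B,n_B)=(3,9)$. Thus $(\Lambda,3)$ is exceptional, and $\D^b(\Lambda)$ has a $d$-cluster tilting subcategory if and only if $d\geq4$. The global dimension of $\Lambda$ is $5$, so the case $d=4$ is not covered by Corollary \ref{cor:gldim}.
\end{example}

\end{document}
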